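\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\poly}{\mathsf{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bit}{\{0,1\}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\svec}{\mathbf{S}}
\newcommand{\snum}{\mathbf{s}}
\newcommand{\knum}{\mathbf{k}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Syn}{\mathsf{Syn}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Order-Optimal Document Exchange with Asymmetric Information:\\ No Error in Two Rounds, Exponentially Small Error in One}
\author{Claude}
\date{Autonomous unpublished manuscript}

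\begin{document}
\maketitle

\begin{abstract}
Alice and Bob hold $n$-bit strings, and Bob wants Alice's string. He alone knows disjoint sets $S_1,\dots,S_t$ that contain all the differences, with at most $k_i$ of them in $S_i$. Let $2^H$ be the number of possible difference patterns. Cheng and Li (SODA'21) gave a randomized one round protocol using $O(H\min\{t,\log\log n\}^2)$ bits, with error probability $2^{-\Omega(\min_i k_i)}+1/\poly(\sum_i|S_i|)$, provided that $|S_i|\ge 2k_i$ for all $i$. They asked for smaller error, and for an efficient deterministic protocol in two rounds.

We answer both questions, for all parameters. First, we give a deterministic polynomial time two round protocol using $O(H+\log\log n)$ bits. No number of rounds can improve this by more than a constant factor. Second, for every $\eps$ we give a one round protocol with error $\eps$ using $O(H+\log(1/\eps))$ bits, which is the optimal tradeoff up to a constant factor. It runs in polynomial time given advice that depends only on the parameters. Without advice we use $O(H+\log(1/\eps)\log\log n)$ bits. The protocols extend to difference patterns that are the independent sets of any matroid. As a consequence we also settle the problem with two sided information, up to a constant factor.
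\end{abstract}

\section{Introduction}

In document exchange (DE), Alice holds $x\in\bit^n$, Bob holds a nearby string $y$, and Bob has to learn $x$ with little communication. If the only promise is that the Hamming distance is at most $k$, then the checksum of a good error correcting code solves the problem. This solution is efficient, never errs, and has optimal length up to a constant factor.

Cheng and Li \cite{CL21} considered a receiver who knows more than the sender about where the differences lie. He may remember which parts of a file he edited, or see which parts of a message crossed a noisy link. This knowledge can greatly reduce the number of candidates for $x$. To exploit it, however, their protocol gives up two properties of the checksum. Its length is no longer within a constant factor of the optimum, and its error probability is in general only inverse polynomial. Inefficient protocols based on hashing have neither defect.

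\medskip
\noindent\textbf{Question:} \emph{With asymmetric information, can an efficient protocol be optimal in communication and in reliability at the same time?}

\subsection{The Model}

\begin{definition}[$(\snum,\knum,t)$ asymmetric DE \cite{CL21}]
The vectors $\snum=(s_1,\dots,s_t)$ and $\knum=(k_1,\dots,k_t)$ are public, with $1\le k_i\le s_i$. Alice has $x\in\bit^n$. Bob has $y\in\bit^n$ and disjoint sets $\svec=(S_1,\dots,S_t)$ with $S_i\subseteq[n]$ and $|S_i|=s_i$. The strings differ in at most $k_i$ positions of $S_i$, and agree outside $\bigcup_iS_i$. Bob must output $x$.
\end{definition}

Logarithms are binary, and $n\ge4$. Put $s=\sum_is_i$, $k=\sum_ik_i$, and
\[
\ent(n,k)=\log\sum_{j\le k}\binom nj,\qquad H=\ent(\snum,\knum)=\sum_{i=1}^t\ent(s_i,k_i).
\]
Note that $H\ge\max\{k,\log(s+1)\}$. A round is one message, and communication complexity is the depth of the protocol tree. As in \cite{CL21}, randomized protocols have shared randomness.

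\paragraph{Related previous works.}
The main theorem of \cite{CL21} assumes $s_i\ge2k_i$ for all $i$. It gives a one round protocol with $O(\chi^2H)$ bits, error $2^{-\Omega(\min_ik_i)}+1/\poly(s)$ and time $\widetilde O(n)$. Here $\chi=O(\min\{t,\log\log n\})$ counts the different scales among the numbers $\log(s_i/k_i)$. The case $t=1$ appeared earlier in \cite{BZ16}. Orlitsky \cite{Orl90} showed that two deterministic messages are nearly optimal for general side information, but his protocol takes exponential time here.

Andoni, Ghaderi, Hsu, Rubenstein and Weinstein \cite{AGHRW} encode a set for a decoder who alone knows a prior on its elements. They come within a factor $O(\log\log n)$ of the optimum, with inverse logarithmic error. Recently Liu, Xu, Yang and Zhou \cite{LXYZ26} obtained $\ent(n,k)+O(k)+\log(1/\eps)\log^{O(1)}n$ bits with error $\eps$ for the symmetric problem. Their main subroutine, hinted sparse recovery, solves the asymmetric problem with two sets, one of which is fully erased. Their leading constant is sharper than ours, and their guarantee is for each fixed input. We know of no earlier efficient protocol for the general problem that is deterministic and uses Bob's sets, or that has error $2^{-\Omega(H)}$ with $O(H)$ bits.

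\subsection{Our Results}

We begin with lower bounds. The terms $H$ and $\ent(n,k)$ are from \cite{CL21}, where the second needs $s_i\ge2k_i$. We exclude $s=1$, where one parity bit suffices.

\begin{theorem}\label{thm:lower}
Let $s\ge2$. A deterministic protocol, with any number of rounds, needs $\max\{H,\log\log n\}$ bits. A one round protocol with error $\eps\in[0,1/4]$ needs $\Omega(\min\{H+\log(1/\eps),\ \ent(n,k)\})$ bits.
\end{theorem}

So one round is not enough for a deterministic protocol to gain more than a constant factor from Bob's sets, whatever the parameters. Our first main theorem shows that two rounds are enough. This answers Question~3 of \cite{CL21}, which asks for an efficient protocol with $O(H+\log n)$ bits.

\begin{theorem}\label{thm:det}
Every $(\snum,\knum,t)$ asymmetric DE problem has a deterministic polynomial time two round protocol. Bob sends $O(\log s+\log\log n)$ bits that depend only on $\svec$, and Alice replies with $O(H)$ bits. The total is $O(H+\log\log n)$.
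\end{theorem}

Our second main theorem concerns one round, the subject of Question~1 of \cite{CL21}.

\begin{theorem}\label{thm:one}
For every $(\snum,\knum,t)$ and $0<\eps\le1/4$ there are one round protocols with the following guarantee. For each $\svec$, with probability at least $1-\eps$, Bob is correct simultaneously for all $x,y$ consistent with $\svec$.
\begin{enumerate}
\item[(a)] One protocol uses $O(H+\log(1/\eps))$ bits. It runs in polynomial time given a polynomial length advice string that depends only on $n,\snum,\knum,\eps$. A uniformly random string is valid advice with probability at least $0.99$.
\item[(b)] Another uses $O(H+\log(1/\eps)\log\log n)$ bits. It runs in polynomial time without advice, and in time $\widetilde O(n)$ with advice.
\end{enumerate}
\end{theorem}

In particular, $O(H)$ bits give error $2^{-H}$ with advice, and error $2^{-H/\log\log n}$ without it. The better of part (a) and the ordinary checksum matches Theorem~\ref{thm:lower} for every $\eps$. We stress that part (a) is non-uniform: the advice is fixed once, and the chance of sampling bad advice is not included in $\eps$.

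\begin{corollary}\label{cor:ecc}
There is a randomized code of length $n$ for $(\snum,\knum,t)$ type errors whose redundancy and error probability are as in Theorem~\ref{thm:one}(a), with polynomial running time given advice. The same holds for the bounds in Theorem~\ref{thm:one}(b), without advice. The errors may depend on the message and on the shared randomness, as long as $\svec$ does not depend on the shared randomness.
\end{corollary}

The possible difference sets in our problem are the independent sets of a partition matroid. We prove Theorems~\ref{thm:det} and~\ref{thm:one} for an arbitrary matroid, with $2^H$ the number of independent sets. Section~\ref{sec:two} uses this to determine the complexity when both parties have partial information, which answers Question~2 of \cite{CL21}.

\subsection{Technique Overview}

\paragraph{Levels.}
We use nested sets $T_0\subseteq T_1\subseteq\cdots$, known to Bob, with $|T_a|=O(H2^{w_a})$ and $w_a=16^a$. At level $a$, Alice folds her string by a hash function into $H2^{O(w_a)}$ cells and sends a checksum of the result. Bob recovers the folded string, and reads from it the bits of $x$ in $T_a$. Hashing into a smaller universe at each level, followed by syndrome decoding, is the scheme of \cite{AGHRW}. Reducing the errors in some sets while treating the others as noise is the strategy of \cite{CL21}. We size each level only for the errors left by the previous one, and a counting argument shows that the costs sum to $O(H)$.

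\paragraph{Two rounds.}
Because the checksums correct worst case errors, a hash function only has to cause few collisions inside $T_a$. This condition involves neither $x$ nor $y$, Bob can test it, and universal hashing achieves it. So Bob can name a good function.

\paragraph{One round.}
Now the hash functions are random. Except with probability $2^{-\Omega(H)}$, level $a$ has $O(H/w_a)$ colliding positions. Correcting them as errors at the next level costs $\Theta(H)$ bits, and we cannot pay this at each of $\log\log n$ levels. But Bob knows which positions collide, so they are erasures.

We therefore need a sketch of $O(Kw)$ bits for strings of length $K2^{O(w)}$ that handles $K$ errors together with $gK$ erasures, where $g=w^{1/4}$, in the worst case. This is far more erasures than the distance of any code with that redundancy, so we list decode. Alice sends coarsely rounded real linear measurements, and Bob fills in the erasures by least squares. There are too few measurements for the system to be well conditioned on every erasure set. The main point is that it has only $O(g^2)$ badly conditioned directions, a number independent of $K$, and Bob can guess the solution along these. The lists of all levels multiply to $n^{o(1)}$ candidates. One final hash selects $x$ among them, as in \cite{Gur03}.

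Least squares on a known support is standard in sparse recovery \cite{Pri11,VL10}, and our net arguments are modeled on \cite{BDDW08}. The erasure problem itself is a worst case, list decoding version of the hinted recovery problem of \cite{LXYZ26}.

\section{Discussion and Open Problems}

Our communication bounds are tight up to constant factors. Three things remain open.
\begin{description}
\item[Question 1:] Can the advice be removed from Theorem~\ref{thm:one}(a)? An explicit construction of the matrices in Lemma~\ref{lem:matrix} would suffice. Without advice, our bound is optimal when $\log(1/\eps)=O(H/\log\log n)$.
\item[Question 2:] The protocol of \cite{CL21} takes near linear time, while Theorems~\ref{thm:det} and~\ref{thm:one}(a) take polynomial time. Can they be made as fast?
\item[Question 3:] What are the best leading constants? For two deterministic rounds the constant cannot be $1$ (Remark~\ref{rem:two}).
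\end{description}

\section*{Paper Organization}
Section~\ref{sec:prelim} collects known tools and Section~\ref{sec:neg} proves the lower bounds. Sections~\ref{sec:det} and~\ref{sec:one} give the two round and one round protocols. Section~\ref{sec:two} treats two sided information.

\section{Preliminaries}\label{sec:prelim}

\subsection{Error correcting codes}

\begin{theorem}[\cite{HLP98,GS96,SAKSD01}]\label{thm:syn}
For all integers $D,K\ge1$ there is a map $\Syn_{D,K}$ from $\bit^D$ to strings of $O(K\log(2+D/K))$ bits, such that $u$ can be recovered from $\Syn_{D,K}(u)$ and any $v$ within Hamming distance $K$ of $u$. Construction, encoding and decoding take deterministic time $\poly(D)$.
\end{theorem}

This is the checksum of an algebraic geometry code, as used in \cite{CL21}. With advice, the time can be $\widetilde O(D)$. The advice is a bipartite graph with $D$ left vertices of degree $d=O(\log(2+D/K))$ and $O(Kd)$ right vertices of degree $O(1+D/K)$, in which sets of at most $2K$ left vertices expand by a factor greater than $3d/4$. Such graphs exist by the probabilistic method, and the flipping decoder of \cite{SS96} applies to them.

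\subsection{Hashing and concentration}

\begin{lemma}[\cite{FKS84}]\label{lem:fks}
Any $s\ge1$ elements of $[n]$ are distinct modulo some prime $p=O(s^2\log n)$. If $j\not\equiv j'\pmod p$ and $\alpha$ is uniform in $[p-1]$, then the map $j\mapsto(\alpha j\bmod p)\bmod D$ takes the same value on $j$ and $j'$ with probability at most $2/D$.
\end{lemma}

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm. The matrix $A_X$ consists of the columns of $A$ indexed by $X$. Every subset of a ball of radius $R$ in $\R^N$ contains a $\delta$-net of itself of size at most $(1+2R/\delta)^N$.

\begin{lemma}\label{lem:conc}
There is a constant $c_0>0$ such that the following holds. If $A$ is uniform in $\{\pm1\}^{m\times N}$ and $U$ is a fixed $N\times\kappa$ matrix with orthonormal columns, then for all $\tau\ge0$,
\[\Pr\big[\,\big|\|AU\|_F-\sqrt{m\kappa}\,\big|>\tau\big]\le2e^{-c_0\tau^2}.\]
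\end{lemma}

This is \cite[Theorem~2.1]{RV13} for the linear map $A\mapsto AU$, which has operator norm $1$ and Frobenius norm $\sqrt{m\kappa}$.

\section{Negative Results}\label{sec:neg}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let the protocol use $c$ bits. Fix Bob's input. For each setting of the coins he has at most $2^c$ possible outputs, while $x$ has $2^H$ possible values. Hence $2^c\ge(1-\eps)2^H$. This gives $c\ge H$ if $\eps=0$. If $\eps\le1/4$ it gives $c\ge\max\{1,H-1\}\ge H/2$.

Let $d=\sum_i\min\{s_i,2k_i\}$ and $q=\lfloor d/2\rfloor$. Since $d\ge\max\{2,k\}$, we have $q\ge\max\{1,k/3\}$. Let $\mathcal B$ be the set of strings of weight at most $q$. Every string of weight at most $k$ is a sum of three strings of $\mathcal B$, so $\log|\mathcal B|\ge\ent(n,k)/3$.

Any two strings $x,x'\in\mathcal B$ are consistent with a common input of Bob. Indeed, split the at most $d$ positions where they differ into parts of size at most $\min\{s_i,2k_i\}$, and pad the parts to disjoint sets $S_i$ of size $s_i$. Let $y$ follow $x'$ on half of each part, rounded up, and follow $x$ elsewhere.

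In a deterministic protocol, two distinct strings of $\mathcal B$ must therefore make Alice send different bits at some node of the protocol tree. There are fewer than $2^c$ internal nodes, so $2^{2^c}\ge|\mathcal B|>n$. This is the argument of \cite{Orl90}.

In a one round protocol, two distinct strings of $\mathcal B$ give the same message with probability at most $2\eps$. On the other hand, for every setting of the coins, at least a $2^{-c}-1/|\mathcal B|$ fraction of the pairs of distinct strings do so. Thus $2^{-c}\le2\eps+1/|\mathcal B|$, and $c\ge\min\{\log(1/\eps),\ent(n,k)/3\}-2$. Together with $c\ge\max\{1,H/2\}$, this proves the theorem.
\end{proof}

\begin{remark}\label{rem:two}
The usual bound for perfect hashing \cite{FK84} rules out $(1+o(1))H$ in Theorem~\ref{thm:det}. Take $t=k=1$, $n=s^2$ and $y=0$. Bob's message selects one of at most $2^c$ maps from $[n]$ to at most $2^c$ replies, and this map must be injective on $S_1$. Now $s$ independent uniform positions are distinct with probability at least $1/2$. A fixed map gives them distinct values with probability at most $\exp(-\binom s2/2^c)$. So $2^c\exp(-\binom s2/2^c)\ge1/2$, which gives $c\ge(2-o(1))H$.
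\end{remark}

\section{Deterministic Document Exchange in Two Rounds}\label{sec:det}

From now on, Bob knows a family $\cE$ of subsets of $[n]$ that contains the difference set $E=\{j:x[j]\ne y[j]\}$. We assume that $\cE\ne\{\emptyset\}$ is the family of independent sets of a matroid, and that Bob can test membership in polynomial time. Put $H=\log|\cE|$, $S=\bigcup_{I\in\cE}I$ and $s=|S|$. In the $(\snum,\knum,t)$ problem these agree with the earlier definitions.

\subsection{Key components}

Bob peels off bases greedily, as in the forest decomposition of \cite{NI92}. For $j=1,2,\dots$, let $B_j$ be a maximal independent subset of $[n]\setminus(B_1\cup\dots\cup B_{j-1})$, and let $r_j=|B_j|$. Since $r_j$ is the rank of the remaining set, the sequence $r_j$ is nonincreasing, and
\begin{equation}\label{eq:rank}
|E\setminus(B_1\cup\dots\cup B_{j-1})|\le r_j .
\end{equation}
In the $(\snum,\knum,t)$ problem, Bob cuts each $S_i$ into groups of $k_i$ elements, the last possibly smaller, and lets $B_j$ be the union of the $j$-th groups. Then Alice knows the numbers $r_j$.

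\begin{lemma}\label{lem:count}
The number $M_0=\sum_{i\ge0}r_{2^i}$ is at most $3H$.
\end{lemma}

\begin{proof}
For $1\le i\le r_1$, let $n_i$ be the number of $j$ with $r_j\ge i$. Put $q=\lceil r_1/2\rceil$. Counting in two ways, and using that $n_i$ is nonincreasing,
\[
M_0-r_1=\sum_{i=1}^{r_1}\lfloor\log n_i\rfloor\le2\sum_{i=1}^q\log n_{2i-1}.
\]
Build an independent set of size $q$ one element at a time. Suppose the current set $I$ has $i-1$ elements. For each $j\le n_{2i-1}$, the exchange property gives at least $r_j-(i-1)\ge i$ elements of $B_j\setminus I$ that can be added to $I$. The sets $B_j$ are disjoint, so there are at least $i\,n_{2i-1}$ choices. Each final set arises in at most $q!$ orders, hence $|\cE|\ge\prod_{i\le q}n_{2i-1}$. Also $|\cE|\ge2^{r_1}$.
\end{proof}

Let $M\ge M_0$ be a power of two. For $a\ge0$ define
\[
g_a=2^a,\quad w_a=16^a,\quad b_a=\frac M{32^a},\quad T_a=\bigcup_{j<2^{w_a}}B_j,\quad\rho_a=r_{2^{w_a}},\quad D_a=\min\{n,M2^{8w_a}\}.
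\]
Then $|T_a|\le M2^{w_a}$, and $|E\setminus T_a|\le\rho_a$ by \eqref{eq:rank}. Let $\ell$ be the least $a$ with $w_a>M$ or $D_a=n$. By minimality,
\begin{equation}\label{eq:last}
w_\ell\le\min\{16M,\ 2\log n\}.
\end{equation}
Finally put $\rho_{-1}=r_1$, $b_{-1}=32M$, and $K_a=2\rho_{a-1}+\lceil b_{a-1}\rceil$.

\begin{lemma}\label{lem:cost}
We have $w_a\rho_a\le M$, $D_a\le K_a2^{10w_a}$, and $\sum_{a=0}^\ell K_aw_a=O(M)$.
\end{lemma}

\begin{proof}
First, $w_a\rho_a\le\sum_{i=1}^{w_a}r_{2^i}\le M$. Second, $D_a/K_a\le32^a2^{8w_a}\le2^{10w_a}$. Third, $w_a\rho_a\le2\sum_{w_a/2<i\le w_a}r_{2^i}$, and these ranges of $i$ are disjoint, so $\sum_{a\ge0}w_a\rho_a\le2M$. Thus $\sum_aw_a\rho_{a-1}=O(M)$. Also $w_ab_{a-1}=32M/2^a$, and $\sum_{a\le\ell}w_a=O(M)$ by \eqref{eq:last}.
\end{proof}

Level $a$, for $0\le a\le\ell$, uses a function $h_a:[n]\to[D_a]$, whose values we call cells. If $D_\ell=n$, then $h_\ell$ is always the identity. Let $X_a$ be the set of elements of $T_a$ that share their cell with another element of $T_a$, and let $X_{-1}=\emptyset$.

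For $z\in\bit^n$, define $z^{(a)}\in\bit^{D_a}$ by $z^{(a)}[i]=\bigoplus_{j:h_a(j)=i}z[j]$. Bob's first estimate of $x$ is $y_0=y$. Once he knows $x^{(a)}$, his next estimate is
\begin{equation}\label{eq:update}
y_{a+1}[j]=\begin{cases}y[j]\oplus(x^{(a)}\oplus y^{(a)})[h_a(j)]&\text{if }j\in T_a\setminus X_a,\\ y[j]&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:level}
For $0\le a\le\ell$, the strings $x^{(a)}$ and $y_a^{(a)}$ differ in at most $2\rho_{a-1}$ cells outside $h_a(X_{a-1})$. If $D_\ell=n$ then $x=x^{(\ell)}$. If $D_\ell<n$ and $|X_\ell|\le M/w_\ell$, then $x=y_{\ell+1}$.
\end{lemma}

\begin{proof}
Let $j\in T_a\setminus X_a$. The bit added in \eqref{eq:update} is the parity of the number of elements of $E$ in the cell of $j$, and $j$ is the only element of $T_a$ in this cell. So $y_{a+1}[j]=x[j]$ unless the cell contains an element of $E\setminus T_a$. Each such element spoils at most one $j$. Outside $T_a$, the estimate is wrong exactly on $E\setminus T_a$. Hence $x$ and $y_{a+1}$ differ in at most $2\rho_a$ positions outside $X_a$. Together with $|E|\le\rho_{-1}$, this gives the first claim.

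The second claim is immediate. In the last case $w_\ell>M$, so $X_\ell=\emptyset$, and $\rho_\ell=0$ by Lemma~\ref{lem:cost}.
\end{proof}

\begin{lemma}\label{lem:seed}
In deterministic polynomial time, Bob can find a prime $p=O(s^2\log n)$ and $\alpha\in[p-1]$ such that the functions $h_a(j)=1+((\alpha j\bmod p)\bmod D_a)$, for $D_a<n$, give $|X_a|\le b_a$ for all $a\le\ell$.
\end{lemma}

\begin{proof}
Search for a prime $p$ as in Lemma~\ref{lem:fks} for the set $S$. If $D_a=n$ then $X_a=\emptyset$. Otherwise a random $\alpha$ gives $\mathbb E|X_a|\le2|T_a|^2/D_a\le2M2^{-6w_a}$. Therefore
\[\mathbb E\sum_a\frac{|X_a|}{b_a}\le\sum_{a\ge0}2\cdot32^a2^{-6\cdot16^a}<1.\]
So some $\alpha$ works, and Bob tries them all.
\end{proof}

\subsection{The protocol}

\begin{construction}\label{con:det}
Let $M$ be the least power of two with $M\ge M_0$.
\begin{enumerate}
\item Bob sends $(p,\alpha)$ from Lemma~\ref{lem:seed}. If Alice does not know the numbers $r_{2^i}$, he also sends the nonzero ones in unary.
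\item Alice sends $\Syn_{D_a,K_a}(x^{(a)})$ for $a=0,\dots,\ell$.
\item For $a=0,\dots,\ell$, Bob decodes $x^{(a)}$ from its checksum and $y_a^{(a)}$, and computes $y_{a+1}$ by \eqref{eq:update}. He outputs $x^{(\ell)}$ if $D_\ell=n$, and $y_{\ell+1}$ otherwise.
\end{enumerate}
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By Lemmas~\ref{lem:level} and~\ref{lem:seed}, the strings $x^{(a)}$ and $y_a^{(a)}$ differ in at most $2\rho_{a-1}+b_{a-1}\le K_a$ cells. By induction every decoding succeeds. Since $|X_\ell|\le b_\ell\le M/w_\ell$, the output is $x$.

Alice sends $O(\sum_aK_aw_a)=O(M_0)=O(H)$ bits, by Lemmas~\ref{lem:cost} and~\ref{lem:count}. Bob sends $O(\log s+\log\log n)$ bits. For a general matroid he sends $O(H)$ more for the unary list. All steps take polynomial time because $D_a\le n$.
\end{proof}

For a fixed input of Bob, Alice's reply determines $E$. We record the consequence that
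\begin{equation}\label{eq:HM}
H\le c_1M_0\qquad\text{for an absolute integer constant }c_1.
\end{equation}

\section{Optimal Error Probability in One Round}\label{sec:one}

\subsection{Key components}

Most of this subsection is devoted to the following worst case sketch for errors and erasures.

\begin{theorem}\label{thm:erasure}
Let $K\ge1$ be an integer, let $g$ be a power of two, let $w=g^4$, and let $D\le K2^{10w}$. There is a map $\Phi$ from $\bit^D$ to strings of $O(Kw)$ bits with the following property. Suppose $X\subseteq[D]$ has size at most $gK$, and $u,v\in\bit^D$ differ in at most $K$ positions outside $X$. Then from $\Phi(u)$, $v$ and $X$ one can compute a list of $2^{O(g^3)}$ strings that contains $u$. Given advice depending only on $D,K,g$, encoding takes time $\poly(D)$ and decoding takes time $2^{O(g^3)}\poly(D)$.
\end{theorem}

Let $g_0$ be a large constant, fixed below. If $g<g_0$ we use $\Syn_{D,(g+1)K}$, and if $D\le Kw$ we let $\Phi(u)=u$. So assume $g\ge g_0$ and $D>Kw$.

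\begin{lemma}\label{lem:matrix}
There are absolute integer constants $c_2$ and $\beta\ge200^2$, with $\beta$ a power of two, such that the following holds for $g_0\ge\beta$ large enough. Let $G\in[\beta,2g]$ be a power of two, $m=\beta Kw/G$ and $\kappa=c_2g^2$. With probability at least $1-2\cdot2^{-Kw}$, a uniform $A\in\{\pm1\}^{m\times D}$ has both properties below.
\begin{enumerate}
\item[(P1)] If $|Y|\le K$, then $\|A_Y\|\le\sqrt{Gm}/64$.
\item[(P2)] If $|X|\le gK$, then there is no $\kappa$-dimensional subspace of $\R^X$ all of whose vectors $f$ satisfy $\|A_Xf\|\le\frac14\sqrt m\,\|f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $m$ is an integer and $Kg^3/2\le m\le Kw$. It suffices to treat $|Y|=K$ and $|X|=gK$.

For (P1), take a $\frac12$-net of the unit sphere of $\R^K$ with at most $5^K$ points. There are at most $(e2^{10w})^K5^K\le e^{10Kw}$ pairs consisting of a set $Y$ and a net point $f$. Apply Lemma~\ref{lem:conc} with one column and $\tau^2=12Kw/c_0$. Except with probability $2e^{-2Kw}\le2^{-Kw}$, all pairs satisfy $\|A_Yf\|\le\sqrt m+\tau$. Then
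\[\|A_Y\|\le2(\sqrt m+\tau)\le\big(2+2\sqrt{12/c_0}\big)\sqrt{Gm/\beta},\]
which gives (P1) for large $\beta$.

Splitting a set of at most $jK$ columns into $j$ parts, we see that (P1) implies
\begin{equation}\label{eq:upper}
\|A_Z\|\le\sqrt{jGm}/64\quad\text{for }|Z|\le jK,\qquad\text{and so}\qquad\|A_X\|\le g\sqrt m\quad\text{for }|X|\le gK.
\end{equation}

For (P2), we may assume $\kappa\le gK$. In the set of $gK\times\kappa$ matrices with orthonormal columns, take a net of mesh $\sqrt\kappa/(4g)$ in the Frobenius norm. It has at most $(1+8g)^{gK\kappa}$ points. Suppose that (P1) holds and (P2) fails for $X$. An orthonormal basis $U$ of the offending subspace has $\|A_XU\|_F\le\frac14\sqrt{m\kappa}$. By \eqref{eq:upper}, the nearest net point $U'$ has $\|A_XU'\|_F\le\frac12\sqrt{m\kappa}$.

There are at most $(e2^{10w})^{gK}\le e^{8Kg^5}$ sets $X$. By Lemma~\ref{lem:conc}, such a pair $(X,U')$ exists with probability at most
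\[
2\exp\big(8Kg^5+gK\kappa\ln(1+8g)-c_0Kg^3\kappa/8\big).
\]
Choose $g_0$ so that $g\ln(1+8g)\le c_0g^3/16$ for $g\ge g_0$, and let $c_2=\lceil160/c_0\rceil$. The bound is then at most $2e^{-2Kg^5}\le2^{-Kw}$.
\end{proof}

The advice consists of one such matrix for each $G$. The next lemma lets Alice transmit rounded measurements cheaply.

\begin{lemma}\label{lem:l1}
For an integer $R\ge2$, a vector $z\in\mathbb Z^m$ has a sketch of $O(m\log R)$ bits from which it can be recovered given any $z'\in\mathbb Z^m$ with $\|z-z'\|_1\le Rm$. Both directions take polynomial time.
\end{lemma}

\begin{proof}
Bob learns the binary digits of $z$, starting from the least significant. Suppose he knows $z\bmod2^i$. He predicts $z[j]$ to be the integer nearest to $z'[j]$ in the known residue class. This is correct when $|z[j]-z'[j]|<2^{i-1}$, so at most $e_i=\lfloor Rm/2^{i-1}\rfloor$ predictions are wrong.

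For the $O(\log R)$ values of $i$ with $e_i\ge m$, Alice sends the $m$ digits $\lfloor z[j]/2^i\rfloor\bmod2$. For $0<e_i<m$ she sends their checksum $\Syn_{m,e_i}$. When $e_i=0$ the prediction equals $z$. Since $e_{i+1}\le e_i/2$, the checksums have total length $O(m)$.
\end{proof}

We now show how to halve the distance. Call $v'\in\bit^D$ \emph{$G$-close} if it differs from $u$ in at most $GK$ positions, of which at most $K$ lie outside $X$.

\begin{lemma}\label{lem:halve}
Let $G,m,\kappa$ be as in Lemma~\ref{lem:matrix}, and let $A$ satisfy (P1) and (P2). There is a sketch of $u$ with $O(m\log G)$ bits such that, given the sketch, $X$ and a $G$-close string $v$, one can list $2^{O(g^2\log g)}$ strings, one of which is $G/2$-close. The time is $\poly(D)$ per string.
\end{lemma}

\begin{proof}
\emph{The measurements.} Let $\Delta=\lceil\sqrt K\rceil\le2\sqrt K$, and view $u,v$ as real vectors. Put $z=\lfloor Au/\Delta\rfloor$ and $z'=\lfloor Av/\Delta\rfloor$, rounding each coordinate. By \eqref{eq:upper} with $j=G$ we have $\|A(u-v)\|\le G^{3/2}\sqrt{Km}$. Hence $\|z-z'\|_1\le(G^{3/2}+1)m\le G^2m$. The sketch is that of Lemma~\ref{lem:l1} for $z$, with $R=G^2$. Bob recovers $z$ and computes $\zeta=\Delta z-Av$.

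Write $u-v=f+\nu$, where $f$ is supported in $X$ and $\nu$ outside $X$. We regard $f$ as a vector in $\R^X$. The vector $\nu$ has at most $K$ nonzero entries, each $\pm1$. The rounding error and (P1) give
\begin{equation}\label{eq:noise}
\|\zeta-A_Xf\|\le2\sqrt{Km}+\sqrt{GKm}/64.
\end{equation}

\emph{The bad directions.} By symmetric Gaussian elimination, Bob finds a rational basis of $\R^X$ in which the quadratic form $\|A_X\xi\|^2-\frac m{16}\|\xi\|^2$ is diagonal. Let $P$ be the span of the basis vectors on which the form is positive. Then $\|A_X\xi\|\ge\frac14\sqrt m\|\xi\|$ for all $\xi\in P$. The form is nonpositive on the span of the other basis vectors, so $\dim P^\perp<\kappa$ by (P2).

Write $f=f_1+f_2$ with $f_1\in P$ and $f_2\in P^\perp$. Then $\|f_2\|\le\|f\|\le\sqrt{gK}$. Bob computes a rational orthogonal basis of $P^\perp$ with lengths in $[1,2]$. He enumerates the vectors $\hat f_2$ whose coordinates in this basis are multiples of $\Delta/(2g\kappa)$ of absolute value at most $2g\Delta$. There are $2^{O(g^2\log g)}$ of them, and one satisfies $\|\hat f_2-f_2\|\le\sqrt K/g$.

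\emph{Least squares.} For each $\hat f_2$, Bob computes the vector $\hat f_1\in P$ that minimizes $\|\zeta-A_X(\hat f_1+\hat f_2)\|$. He rounds $v+\hat f_1+\hat f_2$ to the nearest bit in each position of $X$, keeps $v$ elsewhere, and lists the result. All of this is exact rational linear algebra.

Consider the good choice of $\hat f_2$. By \eqref{eq:upper} and \eqref{eq:noise},
\[
\|\zeta-A_X(f_1+\hat f_2)\|\le\eta:=3\sqrt{Km}+\sqrt{GKm}/64.
\]
The minimizer does at least as well as $f_1$, so $\|A_X(\hat f_1-f_1)\|\le2\eta$. Since $\hat f_1-f_1\in P$, we get $\|\hat f_1-f_1\|\le8\eta/\sqrt m$. Using $G\ge200^2$,
\[
\|\hat f_1+\hat f_2-f\|\le25\sqrt K+\sqrt{GK}/8\le\sqrt{GK}/4.
\]
A wrongly rounded position contributes at least $1/4$ to the squared norm. So the listed string has at most $GK/4$ errors in $X$. It has at most $K\le GK/4$ errors outside $X$, and is therefore $G/2$-close.
\end{proof}

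\begin{proof}[Proof of Theorem~\ref{thm:erasure}]
Let $\Phi(u)$ consist of the sketches of Lemma~\ref{lem:halve} for $G=2g,g,\dots,\beta$, followed by $\Syn_{D,\beta K}(u)$. Its length is
\[O(Kw)+O\Big(\sum_G\beta Kw\,\frac{\log G}G\Big)=O(Kw).\]
The given string $v$ is $2g$-close. For each $G$ in turn, Bob applies Lemma~\ref{lem:halve} to every string in his current list. He drops any branch on which a decoder fails or exceeds its time bound. At the end some string is $\beta/2$-close, and decoding the last checksum against it yields $u$. The number of branches is $2^{O(g^2\log^2g)}\le2^{O(g^3)}$.
\end{proof}

Our last component is a tail bound for collisions, in the notation of Section~\ref{sec:det}.

\begin{lemma}\label{lem:tail}
If $D_a<n$ and $h_a$ is a uniformly random function, then $\Pr[|X_a|>b]\le2^{-w_ab}$ for every real $b\ge b_a$.
\end{lemma}

\begin{proof}
Reveal $h_a$ on $T_a$ one element at a time, and call an element a repeat if its cell is already occupied. Whatever the past, each element is a repeat with probability at most $|T_a|/D_a$. If $|X_a|>b$, there are at least $q=\lfloor b/2\rfloor+1>b/2$ repeats. This has probability at most
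\[
\binom{|T_a|}q\Big(\frac{|T_a|}{D_a}\Big)^q\le\Big(\frac{e|T_a|^2}{qD_a}\Big)^q\le\big(2e\cdot32^a2^{-6w_a}\big)^q\le2^{-2w_aq}\le2^{-w_ab}.\qedhere
\]
\end{proof}

\subsection{The protocol}

We assume that Alice knows the numbers $r_j$, as she does in the $(\snum,\knum,t)$ problem. More generally, this holds whenever $\cE$ is a public matroid relabeled by a permutation that Bob knows. Both parties then peel the public copy, and Bob relabels the sets $B_j$.

Let $\lambda=\lceil\log(1/\eps)\rceil\ge2$. If $\lambda\ge n$, Alice sends $x$. Otherwise let $M$ be the least power of two with $M\ge M_0+2\lambda$, so that $M=O(H+\lambda)$. Put $\Lambda=\lambda+\ell+1$. Since $M\ge8$, \eqref{eq:last} gives $\ell+1\le M/2$, and hence $\Lambda\le M$.

\begin{construction}\label{con:one}
The shared randomness specifies a uniform function $h_a$ for each $a\le\ell$ with $D_a<n$. It also specifies a uniform linear map $\psi:\mathbb F_2^n\to\mathbb F_2^{2c_1M+\lambda}$, with $c_1$ from \eqref{eq:HM}. Let $\Phi_a$ be the map of Theorem~\ref{thm:erasure} for $(D_a,K_a,g_a)$, which applies by Lemma~\ref{lem:cost}.

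\smallskip\noindent
Alice sends $\Phi_a(x^{(a)})$ for $a=0,\dots,\ell$, and $\psi(x)$.

\smallskip\noindent
Bob starts from the list $\{y\}$ of candidates for $y_0$.
\begin{enumerate}
\item For $a=0,\dots,\ell$ and each candidate for $y_a$, he list decodes $\Phi_a(x^{(a)})$ with $v=y_a^{(a)}$ and $X=h_a(X_{a-1})$. By \eqref{eq:update}, each resulting candidate for $x^{(a)}$ gives a candidate for $y_{a+1}$. Branches that fail or exceed the time bound are dropped.
\item The candidates for $x$ are those for $x^{(\ell)}$ if $D_\ell=n$, and those for $y_{\ell+1}$ otherwise. He outputs a candidate $x'$ such that $\psi(x')=\psi(x)$ and the support of $x'\oplus y$ lies in $\cE$.
\end{enumerate}
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Consider the event that
\begin{equation}\label{eq:good}
|X_a|\le\max\{b_a,\Lambda/w_a\}\qquad\text{for all }0\le a\le\ell.
\end{equation}
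It does not involve $x$ or $y$. By Lemma~\ref{lem:tail}, it fails with probability at most $(\ell+1)2^{-\Lambda}\le\eps/2$. When it holds,
\[|X_a|\le M/w_a=g_ab_a\le g_{a+1}K_{a+1}.\]

(a) Assume \eqref{eq:good}. By Lemma~\ref{lem:level}, on the branch with the true $y_a$ there are at most $g_aK_a$ erasures and at most $K_a$ other errors. So this branch produces the true $x^{(a)}$. By induction and Lemma~\ref{lem:level}, $x$ is among the final candidates.

By \eqref{eq:HM}, the map $\psi$ is injective on the indicator vectors of $\cE$, except with probability $\frac122^{2H}2^{-2c_1M-\lambda}\le\eps/2$. When it is injective, only $x$ passes Bob's test. Neither event depends on $x$ or $y$, so the guarantee holds for all inputs at once.

The communication is $O(\sum_aK_aw_a+M)=O(H+\lambda)$. By \eqref{eq:last}, the total number of branches is
\[
\prod_{a\le\ell}2^{O(g_a^3)}=2^{O(w_\ell^{3/4})}=2^{O(\log^{3/4}n)},
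\]
so the running time is polynomial. The advice consists of at most $\log(2g_a)$ sign matrices for each level with $g_a\ge g_0$. By Lemma~\ref{lem:matrix}, random matrices fail with total probability at most $\sum_{g\ge g_0}2\log(2g)2^{-g^4}<0.01$.

(b) Run steps 2 and 3 of Construction~\ref{con:det} with the present $M$ and the random functions $h_a$. For $a\ge1$, replace $K_a$ by $K_a+\lceil\Lambda/w_{a-1}\rceil$. Under \eqref{eq:good}, Lemma~\ref{lem:level} shows that every decoding succeeds and that the output is $x$.

Level $a$ costs $O(\Lambda+w_a)$ extra bits. By \eqref{eq:last} we have $\ell+1=O(\log\log n)$ and $(\ell+1)^2=O(M)$, so the total is $O(H+\lambda\log\log n)$. In the $(\snum,\knum,t)$ problem, everything except the checksums takes time $\widetilde O(n)$. With expanders as advice, so do the checksums.
\end{proof}

\subsection{From DE to stochastic coding}

\begin{proof}[Proof of Corollary~\ref{cor:ecc}]
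We use the reduction of \cite{CL21}. Let $\sigma$ be the length of Alice's message on $n$-bit inputs. Take an explicit, efficiently decodable code $C_0$ for $\sigma$-bit messages that corrects $k$ errors and has length $n_0=O(\sigma+k)$. Recall that $k\le H$. The claim is vacuous if $n_0\ge n$.

Encode $x\in\bit^{n-n_0}$ as $x\circ C_0(z)$, where $z$ is Alice's message for $x\circ0^{n_0}$. The receiver decodes $z$, sets the last $n_0$ received bits to zero, and runs Bob's algorithm. The remaining differences are a subset of the channel errors, so they are consistent with $\svec$. With probability at least $1-\eps$, all such inputs are decoded correctly at once.
\end{proof}

\section{Two Sided Information}\label{sec:two}

In the two sided problem of \cite{CL21}, Alice has disjoint sets $S_i^A$ and Bob has disjoint sets $S_i^B$, with at least one set on each side. The sizes $s_i^A,s_i^B$ and the bounds $1\le k_i^A\le s_i^A$, $1\le k_i^B\le s_i^B$ on the numbers of differences are public. The strings agree outside the union of all the sets. Write $S^A,S^B$ for the two unions, and $s^A,s^B,k^A$ for the corresponding sums. The lower bound in \cite{CL21} assumes $s^A+s^B\le n$. We remove this assumption and match the resulting bound.

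Let $2^{H^*}$ be the sum of the coefficients of degree at most $n-s^A+k^A$ in the polynomial
\[
\Bigg(\sum_{j\le k^A}\binom{n-s^B}jZ^j\Bigg)\prod_i\Bigg(\sum_{j\le k_i^B}\binom{s_i^B}jZ^j\Bigg).
\]

\begin{theorem}
For all parameters, a protocol in which Bob learns $x$ with probability at least $1/2$ needs $H^*-1$ bits. There is a deterministic polynomial time two round protocol with $O(H^*)$ bits. The one round communication bounds of Theorem~\ref{thm:one} hold with $H^*$ in place of $H$, in polynomial time, with advice for part (a).
\end{theorem}

\begin{proof}
Fix Bob's input, and let $\cE$ be the family of difference sets that are consistent with it and with some choice of Alice's sets. We claim that $E\in\cE$ if and only if
\[
|E\cap S_i^B|\le k_i^B\ \text{ for all }i,\qquad|E\setminus S^B|\le k^A,\qquad|E|\le n-s^A+k^A .
\]
These conditions are necessary, because $E\setminus S^B\subseteq S^A$ and $|E\cap S^A|\le k^A$.

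Conversely, suppose they hold. Choose $F$ with $E\setminus S^B\subseteq F\subseteq E$ and $|F|=\min\{|E|,k^A\}$. Distribute $F$ among Alice's sets, with at most $k_i^A$ elements in the $i$-th. Fill up her sets with $s^A-|F|$ positions outside $E$. There are enough such positions: if $F=E$ this follows from $s^A\le n$, and otherwise from the third condition.

So $|\cE|=2^{H^*}$, and the lower bound follows as in the first paragraph of Section~\ref{sec:neg}. The family $\cE$ is a truncation of a partition matroid, hence a matroid, and it is public up to a relabeling that Bob knows. The protocols of Sections~\ref{sec:det} and~\ref{sec:one} therefore apply. Finally, $\cE$ contains every singleton, so $H^*\ge\log n$, which absorbs the term $\log\log n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGHRW} A. Andoni, J. Ghaderi, D. Hsu, D. Rubenstein and O. Weinstein. Coding sets with asymmetric information. arXiv:1707.04875.
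\bibitem{BDDW08} R. Baraniuk, M. Davenport, R. DeVore and M. Wakin. A simple proof of the restricted isometry property for random matrices. \emph{Constr. Approx.} 28, 2008.
\bibitem{BZ16} D. Belazzougui and Q. Zhang. Edit distance: sketching, streaming, and document exchange. FOCS 2016.
\bibitem{CL21} K. Cheng and X. Li. Efficient document exchange and error correcting codes with asymmetric information. SODA 2021.
\bibitem{FK84} M. Fredman and J. Koml\'os. On the size of separating systems and families of perfect hash functions. \emph{SIAM J. Algebraic Discrete Methods} 5, 1984.
\bibitem{FKS84} M. Fredman, J. Koml\'os and E. Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM} 31, 1984.
\bibitem{GS96} A. Garcia and H. Stichtenoth. On the asymptotic behaviour of some towers of function fields over finite fields. \emph{J. Number Theory} 61, 1996.
\bibitem{Gur03} V. Guruswami. List decoding with side information. CCC 2003.
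\bibitem{HLP98} T. H{\o}holdt, J. H. van Lint and R. Pellikaan. Algebraic geometry codes. In \emph{Handbook of Coding Theory}, 1998.
\bibitem{LXYZ26} T. Liu, R. Xu, T. Yang and K. Zhou. Linear set reconciliation with $O(d)$ additive redundancy. arXiv:2611.11409, 2026.
\bibitem{NI92} H. Nagamochi and T. Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. \emph{Algorithmica} 7, 1992.
\bibitem{Orl90} A. Orlitsky. Worst-case interactive communication I: two messages are almost optimal. \emph{IEEE Trans. Inform. Theory} 36, 1990.
\bibitem{Pri11} E. Price. Efficient sketches for the set query problem. SODA 2011.
\bibitem{RV13} M. Rudelson and R. Vershynin. Hanson--Wright inequality and sub-gaussian concentration. \emph{Electron. Commun. Probab.} 18, 2013.
\bibitem{SAKSD01} K. Shum, I. Aleshnikov, P. V. Kumar, H. Stichtenoth and V. Deolalikar. A low-complexity algorithm for the construction of algebraic-geometric codes better than the Gilbert--Varshamov bound. \emph{IEEE Trans. Inform. Theory} 47, 2001.
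\bibitem{SS96} M. Sipser and D. Spielman. Expander codes. \emph{IEEE Trans. Inform. Theory} 42, 1996.
\bibitem{VL10} N. Vaswani and W. Lu. Modified-CS: modifying compressive sensing for problems with partially known support. \emph{IEEE Trans. Signal Process.} 58, 2010.
\end{thebibliography}

\end{document}
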